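\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Minkowski norms with a prescribed Hessian metric]{Minkowski norms with a prescribed Hessian metric and the failure of the Laugwitz conjecture in low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hessian metric of a strongly convex Minkowski norm on $\R^n$ is defined as soon as the norm is $C^2$. For $n\geq3$, we prove that every smooth Riemannian metric on $S^{n-1}$ is the Hessian metric on the indicatrix of a $C^{2,\alpha}$ Minkowski norm, where $\alpha>0$ depends only on $n$. In particular the Laugwitz conjecture, recently proved for smooth norms, is false in this class: there are non-Euclidean norms with a flat Hessian metric in every dimension. For $n=3$ we construct such norms for every $\alpha<2/3$, with a constant Hessian on each of two antipodal caps of any radius less than $\pi/2$. The exponent in this statement is optimal. When $\alpha>2/3$, in any dimension $n\geq3$, a norm whose Hessian metric is flat and is constant on each of two antipodal caps of radius greater than $\pi/4$ is Euclidean.
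\end{abstract}
\maketitle

\section{Introduction}

A \emph{Minkowski norm} on $\R^n$ is a positively 1-homogeneous function $F$, positive away from the origin, such that $E=\frac12F^2$ has a positive definite Hessian $g_x$ at every $x\neq0$. We always assume $n\geq3$. The tensor $g$ is the \emph{Hessian metric} of $F$. It is the cone over its restriction to the \emph{indicatrix} $S_F=\{F=1\}$, and this restriction is the centroaffine metric of the convex hypersurface $S_F$. How much $g$ remembers about $F$ is a basic problem in convex geometry and Finsler geometry \cite{BCS}.

Its oldest instance is the conjecture of Laugwitz \cite{La} that $F$ is Euclidean whenever $g$ is flat. Brickell \cite{Br} proved it for reversible norms, and Schneider \cite{Sc} for norms whose unit ball has its centroid at the origin. Xu and Matveev \cite{XM} proved it for norms with $SO(k)\times SO(n-k)$-symmetry, and Xu \cite{Xu} for norms induced by an isoparametric foliation. The last two papers, which are our starting point, also study isometries between Hessian metrics. They find only linear maps, Legendre transformations and gluings of these.

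For smooth norms the conjecture was settled in 2026, by Mao and Zhou for $n=3$ (see the account in \cite{LL1}, where the real-analytic case is proved) and in \cite{Flat} for $n\geq4$. Li and Liu \cite{LL2} then asked how many derivatives are needed. They showed that $E\in C^3\cap W^{4,2}_{\rm loc}$ suffices for $n=3$, and $E\in C^4\cap W^{5,3/2}_{\rm loc}$ for $n\geq4$.

All these are rigidity results. However, only two derivatives are needed to define $g$, and flatness still makes sense there, as the existence of a $C^1$ isometry from the unit sphere $(S^{n-1},g^{\rm st})$ to $(S_F,g)$.

\begin{question}\label{q}
Which metrics on the sphere are Hessian metrics of $C^2$ Minkowski norms? Does the Laugwitz conjecture hold for these norms?
\end{question}

For smooth norms there are obstructions. For example, the scalar curvature of $S_F$ is at least $(n-1)(n-2)$ at a critical point of $\det g$. See \cite{AA} for local obstructions to Hessian metrics. Our first theorem says that no obstruction survives in low regularity.
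\medskip

\noindent{\bf Theorem A.} {\it Let $h_*$ be any smooth Riemannian metric on $S^{n-1}$, and let $0<\alpha<\frac1{1+n^2(n-1)}$. Then there is a $C^{2,\alpha}$ Minkowski norm $F$ on $\R^n$ and a $C^{1,\alpha}$ isometry from $(S^{n-1},h_*)$ onto $(S_F,g)$.}
\medskip

The more precise Theorem \ref{thm-h} is a centroaffine analog of the Nash--Kuiper theorem \cite{Na,Ku}. Unlike the Nash--Kuiper hypersurfaces, ours are strongly convex. Taking $h_*=g^{\rm st}$, we answer the second half of Question \ref{q}.
\medskip

\noindent{\bf Theorem B.} {\it For every $n\geq3$ and every $\alpha$ as in Theorem A, there is a non-Euclidean $C^{2,\alpha}$ Minkowski norm on $\R^n$ with a flat Hessian metric.}
\medskip

So a norm can be Hessian isometric to the Euclidean norm although neither it nor its dual is linearly isometric to it. In dimension three we reach a much larger exponent. By a \emph{cap} we mean a closed metric ball in $(S_F,g)$.
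\medskip

\noindent{\bf Theorem C.} {\it For every $0<\alpha<\frac23$ and $0<R<\frac\pi2$, there is a non-Euclidean $C^{2,\alpha}$ Minkowski norm on $\R^3$ with a flat Hessian metric, such that $g_x$ is constant on each of two antipodal caps of radius $R$.}
\medskip

Our last theorem shows that $\frac23$ cannot be replaced by a larger number in Theorem C.
\medskip

\noindent{\bf Theorem D.} {\it Let $F$ be a $C^{2,\alpha}$ Minkowski norm on $\R^n$ with $\alpha>\frac23$, whose Hessian metric is flat.
\begin{enumerate}
\item There are $x_\pm\in S_F$ such that $g_{x_-}\leq g_x\leq g_{x_+}$ as quadratic forms on $\R^n$, for all $x\neq0$.
\item If $g_x$ is constant on each of two antipodal caps of radius $R>\frac\pi4$, then $F$ is Euclidean.
\end{enumerate}}
\medskip

We expect that (2) holds without the caps, but we do not prove this. We also leave open the case $\alpha=\frac23$, and the best exponent in Theorem B for $n\geq4$.

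The number $\frac23$ is Borisov's rigidity exponent for isometric embeddings of convex surfaces (see \cite{CDS}), where the constructions we know stop far below it. It also appears for H\"older maps which factor through trees \cite{Zu,WY}. A sharp threshold for a different problem, the isometric embedding of polar caps in high codimension, was found in \cite{DI}.

Theorems A--C are proved by convex integration, in the quantitative form of \cite{CDS}. In place of Kuiper's corrugation we use a perturbation generated by one function $\psi$, which decreases the metric by the square of the Hessian of $\psi$. Two such waves in orthogonal directions hardly interact, and this produces the exponent $\frac23$. We borrow three further devices. Absorbing an error into an amplitude goes back to K\"all\'en \cite{Ka}, diagonalizing the defect to \cite{DIS}, and removing oscillatory errors by repeated integration by parts to \cite{CHI}.

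Theorem D uses a family of flat connections with a complex parameter. This family is classical for the associativity equations (see \cite{Fe}). Its unitary members are used for smooth norms in \cite{Flat}, which also contains a version of the antipodal argument in Lemma \ref{lem-cone}. We combine unitarity on the imaginary axis with convexity on the real axis through the Phragm\'en--Lindel\"of principle.

In Section 2 we describe a norm by a pair of maps on the sphere. In Section 3 we perturb and smooth such pairs. Section 4 proves Theorems A and B, Section 5 proves Theorem C, and Section 6 proves Theorem D.

\section{Minkowski norm and Legendre pair}

\subsection{Legendre pair and its structure equations}
Write $S=S^{n-1}$. The regularity of a norm always refers to $\R^n\backslash\{0\}$. A \emph{Legendre pair} consists of two $C^1$ maps $y,p:S\to\R^n$ such that
\begin{equation}\label{leg}
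p\cdot y=1,\qquad p\cdot\dd y=0,
\end{equation}
and $h(U,V)=\dd p(U)\cdot\dd y(V)$ is positive definite. We call $h$ its \emph{metric}. A norm $F$ and a diffeomorphism $y:S\to S_F$ give the Legendre pair $(y,(\operatorname{grad}E)\circ y)$, with metric $y^*g$. The converse also holds.

\begin{lemma}\label{lem-pair}
Every Legendre pair of class $C^1$, $C^{1,\alpha}$ or $C^\infty$ arises in this way from a Minkowski norm of class $C^2$, $C^{2,\alpha}$ or $C^\infty$ respectively.
\end{lemma}
\begin{proof}
Extend $y$ and $p$ 1-homogeneously, and let $r$ be the radial coordinate. Then $p\cdot\dd y=r\,\dd r$ and $\dd p\cdot\dd y=\dd r^2+r^2h$. So $y$ is a local diffeomorphism of $\R^n\backslash\{0\}$. It is a diffeomorphism, because $y/|y|$ is a covering of the simply connected $S$. Put $F=|y^{-1}|$. The first identity says $\operatorname{grad}E=p\circ y^{-1}$, which gives the regularity. The second says that the Hessian of $E$ pulls back to $\dd r^2+r^2h$.
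\end{proof}

For a smooth pair, let $\nabla$ be the Levi-Civita connection of $h$. Differentiating \eqref{leg} and $h=\dd p\cdot\dd y$, we get
\begin{equation}\label{str}
\begin{split}
(\nabla_U\dd y)(V)&=\dd y(C_UV)-h(U,V)y,\\
(\nabla_U\dd p)(V)&=-\dd p(C_UV)-h(U,V)p,
\end{split}
\end{equation}
where the \emph{cubic form} $C(U,V,W)=h(C_UV,W)$ is totally symmetric.

\subsection{Indicatrix with a large Hessian metric}
Our perturbations decrease the metric, so we need a large one to start from.

\begin{lemma}\label{lem-large}
For each smooth metric $h_*$ on $S$, some smooth non-Euclidean norm has a Legendre pair with metric $h>h_*$.
\end{lemma}
\begin{proof}
For $t\in\R^{n-1}$ put $t_0=(t_1+\dots+t_{n-1})/n$ and
$$y(t)=(e^{t_0},e^{t_1},\dots,e^{t_{n-1}}),\qquad p(t)=(ne^{-t_0},-e^{-t_1},\dots,-e^{-t_{n-1}}).$$
Then \eqref{leg} holds, and $\dd p\cdot\dd y=\sum_{i\geq1}\dd t_i^2-n\,\dd t_0^2$ is a Euclidean metric on $\R^{n-1}$. So $F_1=x_0^n/(x_1\cdots x_{n-1})$ is strongly convex on the positive orthant, and its indicatrix is isometric to $\R^{n-1}$.

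Fix a ball of radius $L$ in this indicatrix and a larger open ball $U$. For small $\varepsilon$, the positive convex function $\max\{\varepsilon|x|,\sup_{t\in U}p(t)\cdot x\}$ equals $F_1$ on the cone over $U$. Average it smoothly over rotations near the identity and add a small multiple of $|x|$. This gives smooth Minkowski norms $F_2$ which converge to $F_1$ locally in $C^2$ on that cone. Gluing $F_1$ to $F_2$ with a fixed 0-homogeneous cutoff, we get a smooth Minkowski norm $F_0$ whose indicatrix contains a flat ball of radius $L$. It is not Euclidean.

Identify $S_{F_0}$ with $\R^{n-1}\cup\{\infty\}$ so that $g=|\dd x|^2$ for $|x|\leq L$. For large $T$, choose a smooth function $\omega:[0,\infty)\to[0,\pi)$ which is linear near $0$, satisfies $0<\omega'\leq4/L$ on $[0,L]$, and equals $2\arctan(Tr)$ for $r\geq L$. Then $x\mapsto(\cos\omega(|x|),\sin\omega(|x|)\,x/|x|)$ is a diffeomorphism onto $(S,g^{\rm st})$. Its differential has norm at most $4/L$ on the ball, and tends to zero uniformly outside the ball as $T\to\infty$. For large $L$ and $T$, its inverse pulls $g$ back to a metric greater than $h_*$.
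\end{proof}

\section{Perturbation of a Legendre pair}

\subsection{Notations for the estimates}
Fix the target metric $h_*$. Let $D$ be the covariant derivative of $g^{\rm st}$ and $\|\cdot\|_j$ the $C^j$ norm. For $\mu\geq1$ we write
$$u=O_\mu(A)\quad\text{if}\quad\|u\|_j\leq c_jA\mu^j\ \text{ for all }j\geq0.$$
Constants may depend on all fixed data, but not on the small parameter $\delta$ or on any frequency. These bounds multiply, and a smooth function of $O_\mu(1)$ quantities is $O_\mu(1)$.

The pairs which we perturb are smooth and satisfy
\begin{equation}\label{stand}
\|y\|_1+\|p\|_1\leq M,\qquad h\geq\tfrac12h_*,
\end{equation}
with a fixed $M$. Hence the frame $(y,\dd y)$ has a bounded inverse. We will also assume
\begin{equation}\label{ctrl}
\delta\leq1\leq\delta^{1/2}\mu,\qquad D^2y,\ D^2p=O_\mu(\delta^{1/2}\mu).
\end{equation}
Then $C$ and $\nabla-D$ are $O_\mu(\delta^{1/2}\mu)$.

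\subsection{Perturbation generated by a function}
For a function $\psi$ on $S$, let $X$ be its $h$-gradient and $H=\nabla X$.

\begin{lemma}\label{lem-pert}
Assume \eqref{ctrl}. Let $\mu\leq\kappa\leq\nu$, with $\delta\nu^2\leq\kappa^2$ and $\delta\mu/\kappa$ sufficiently small. Suppose that $D^j\psi=O_\nu(\delta^{1/2}\kappa^{j-2})$ for $j=0,1,2$, that $D^3\psi=O_\nu(A)$, and that $H$ has operator norm at most $\frac34$. Then there is a Legendre pair $(\tilde y,\tilde p)$, equal to $(y,p)$ outside the support of $\psi$, with metric
\begin{equation}\label{newh}
\tilde h=h+2C(X,\cdot,\cdot)-h(H\cdot,H\cdot)+O_\nu(\delta^{3/2}\mu\nu\kappa^{-2}).
\end{equation}
Moreover $\tilde y-y=O_\nu(\delta^{1/2}/\kappa)$, $D(\tilde y-y)=O_\nu(\delta^{1/2})$ and $D^2\tilde y=O_\nu(A+\delta^{1/2}\mu)$, and likewise for $\tilde p$.
\end{lemma}
\begin{proof}
Put $f_\pm=\pm2\psi+\frac12|X|^2$ and
$$\tilde y=(1+f_+)y+\dd y(X),\qquad q=(1+f_-)p-\dd p(X).$$
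By \eqref{str},
\begin{equation}\label{dy}
\begin{split}
\dd\tilde y&=(\dd f_+-\dd\psi)\,y+\dd y\circ(1+f_++H+C_X),\\
\dd q&=(\dd f_-+\dd\psi)\,p+\dd p\circ(1+f_--H+C_X).
\end{split}
\end{equation}
Since $\dd f_+=2\dd\psi+h(HX,\cdot)$, it follows that
\begin{align*}
q\cdot\tilde y-1&=-4\psi^2+\tfrac14|X|^4,\\
q\cdot\dd\tilde y&=-4\psi\,\dd\psi+f_-h(HX,\cdot)-C(X,X,\cdot).
\end{align*}
We have $f_\pm=O_\nu(\delta^{1/2}\kappa^{-2})$, $X=O_\nu(\delta^{1/2}/\kappa)$, $H=O_\nu(\delta^{1/2})$ and $C_X=O_\nu(\delta\mu/\kappa)$. So both right sides are $O_\nu(\delta^{3/2}\mu\kappa^{-2})$, and $(\tilde y,\dd\tilde y)$ has a bounded inverse. Hence \eqref{leg} determines $\tilde p$ uniquely from $\tilde y$, and $\tilde p-q=O_\nu(\delta^{3/2}\mu\kappa^{-2})$.

Now multiply the two lines of \eqref{dy}. The terms $\pm H$ and $\pm2\psi$ cancel. The terms not displayed in \eqref{newh} are $O_\nu(\delta\kappa^{-2}+\delta^{3/2}\mu/\kappa)$. Adding $\dd(\tilde p-q)\cdot\dd\tilde y$ proves \eqref{newh}, and in particular $\tilde h>0$. The other bounds follow from \eqref{dy}, because $DH$ and $D(C_X)$ are $O_\nu(A+\delta\mu)$ and $D^2(\tilde p-q)=O_\nu(\delta^{1/2}\mu)$.
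\end{proof}

\subsection{Smoothing and iteration}\label{sec-it}
We approach $h_*$ through metrics $k_\delta\geq h_*$ which converge uniformly to $h_*$ as $\delta\to0$ and satisfy $\|k_\delta\|_j\leq c_j|\log\delta|^{2j}$. Fix a small $\gamma>0$, a number $B$, and an integer $N\geq(2B+5)/\gamma$. Write $\Lambda=\delta^{-\gamma}$. We call a pair \emph{$(\delta,\mu)$-adapted} if $\delta^{-1/2}\leq\mu\leq\delta^{-B}$ and
\begin{align*}
\|y\|_j+\|p\|_j&\leq\delta^{1/2}\mu^{j-1}&&(2\leq j\leq N),\\
\|h-k_\delta\|_j&\leq\delta^{1+\gamma}\mu^j&&(0\leq j\leq N).
\end{align*}
Let $(y^0,p^0)$ be a reference pair with fixed bounds in every $C^j$.

\begin{lemma}\label{lem-smooth}
Let $\delta$ be small, let $(y,p)$ be $(\delta,\mu)$-adapted, and put $\bar\mu=\Lambda\mu$. Within $C^1$ distance $\delta$ of $(y,p)$ there is a pair $(\bar y,\bar p)$ which satisfies \eqref{ctrl} with $\bar\mu$ in place of $\mu$, and whose metric is $\bar h=k_\delta+O_{\bar\mu}(\delta/\Lambda)$. It equals $(y^0,p^0)$ outside the $2/\bar\mu$-neighborhood of the support of $y-y^0$.
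\end{lemma}
\begin{proof}
Extend $y-y^0$ 0-homogeneously. Convolve it at the scale $1/\bar\mu$ with a smooth radial kernel supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,N$. Restrict to $S$ and add $y^0$ to get $\bar y$. Define $\bar p$ by \eqref{leg}, so that $\bar p$ is the same smooth function of $(\bar y,\dd\bar y)$ as $p$ is of $(y,\dd y)$.

Since $\|y-y^0\|_N\leq c\mu^N$, the number $c_j\Lambda^{-N}\bar\mu^j$ bounds $\|\bar y-y\|_j$ for $j\leq N$, and $\|\bar y\|_j$ for $j\geq N$. By the chain and product rules, it also bounds $\|\bar p-p\|_{j-1}$ and $\|\bar h-h\|_{j-2}$ for $2\leq j\leq N$, and $\|\bar p\|_{j-1}$ and $\|\bar h\|_{j-2}+\|k_\delta\|_{j-2}$ for $j\geq N$. Our choice of $N$ gives $\Lambda^{-N}\bar\mu^2\leq\delta^3$, and the claims follow.
\end{proof}

\begin{lemma}\label{lem-it}
Let $\beta>\frac12$ and $\vartheta>0$. Suppose that $(y_q,p_q)$ is $(\delta_q,\mu_q)$-adapted for each $q\geq0$, where $\delta_0<1$,
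$$\delta_{q+1}=\delta_q^{1+\vartheta},\qquad\mu_{q+1}=\mu_q\delta_q^{-\beta\vartheta},$$
and $\|y_{q+1}-y_q\|_1+\|p_{q+1}-p_q\|_1\leq c\delta_q^{1/2}$. If $2\alpha\beta(1+\vartheta)<1$, then the sequence converges in $C^{1,\alpha}$ to a Legendre pair with metric $h_*$.
\end{lemma}
\begin{proof}
The product $\mu_q\delta_q^\beta$ is constant. By interpolation, the $q$-th increment has $C^{1,\alpha}$ norm at most $c\delta_q^{1/2}\mu_{q+1}^\alpha$. This is a constant times $\delta_q^{1/2-\alpha\beta(1+\vartheta)}$, which is summable.
\end{proof}

When we construct such a sequence, $\delta_0$ is chosen last. Since $\sum\delta_q^{1/2}$ is then as small as we wish, \eqref{stand} is preserved throughout.

\section{Prescribed Hessian metric and the Laugwitz conjecture}

\subsection{Removing one square from the metric}
\begin{lemma}\label{lem-step}
There is an absolute constant $c_*>0$ with the following property. Assume \eqref{ctrl}. Let $\varphi$ be a fixed smooth function. Let $a=O_\mu(\delta^{1/2})$ be supported in a fixed compact set on which $\dd\varphi\neq0$, and suppose $|a\,\dd\varphi|_h\leq c_*$. If $\lambda/\mu$ is large, there is a Legendre pair $(y',p')$ with
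$$h'=h-a^2\dd\varphi^2+O_\lambda(\delta\mu/\lambda),\qquad y'-y,\ p'-p=O_\lambda(\delta^{1/2}/\lambda).$$
In particular it satisfies \eqref{ctrl} with $\lambda$ in place of $\mu$.
\end{lemma}
\begin{proof}
Let $L(u)$ be the mean of $\sqrt{1-u^2\cos^2t}$ over a period. It is even in $u$, and $1-L(u)^2=\frac12u^2+O(u^4)$. So for $|v|\leq c_*$ there is a smooth odd function $u=u(v)$ with $|u|\leq\frac12$ and $L(u)^2=1-v^2$. Define $\Gamma(v,t)$ by $\Gamma(v,0)=0$ and
\begin{equation}\label{gam}
(1+\Gamma_t)\sqrt{1-u^2\cos^2(t+\Gamma)}=L(u).
\end{equation}
It is $2\pi$-periodic in $t$, and it is $v^2$ times a smooth function.

Put $v=a|\dd\varphi|_h$ and $e^\flat=\dd\varphi/|\dd\varphi|_h$, and let $e$ be the dual unit vector. Apply Lemma \ref{lem-pert}, with $\kappa=\nu=\lambda$, to
$$\psi=\frac{u(v)\cos\lambda\varphi}{\lambda^2|\dd\varphi|_h^2}.$$
Here $H=-u\cos(\lambda\varphi)\,e\otimes e^\flat+O_\lambda(\delta^{1/2}\mu/\lambda)$, so
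$$\tilde h=h-u^2\cos^2(\lambda\varphi)(e^\flat)^2+O_\lambda(\delta\mu/\lambda).$$
Let $W=\Gamma(v,\lambda\varphi)e/(\lambda|\dd\varphi|_h)=O_\lambda(\delta/\lambda)$ and $\Phi(s)=(s+W)/|s+W|$. Set $(y',p')=(\tilde y,\tilde p)\circ\Phi$. In a chart, up to errors $O_\lambda(\delta\mu/\lambda)$, we have
$$\lambda\varphi\circ\Phi=\lambda\varphi+\Gamma,\qquad\dd\Phi=\mathrm{Id}+\Gamma_t\,e\otimes e^\flat,$$
and the coefficients of $h$, $u$ and $e^\flat$ are unchanged by composition with $\Phi$. By \eqref{gam}, $\Phi^*\tilde h=h-v^2(e^\flat)^2$ up to the same error.
\end{proof}

We also need Nash's decomposition into squares. Put $J=\frac12n^2(n-1)$ and fix a smooth metric $k$. Every symmetric tensor $G$ sufficiently close to $k$ can be written as
\begin{equation}\label{dec}
G=\sum_{i=1}^J\chi_i^2\,l_i(G)\,\dd\varphi_i^2.
\end{equation}
Here the smooth functions $\chi_i,\varphi_i$ and the smooth fields $l_i$ of linear functionals depend only on $k$. On the support of $\chi_i$ we have $\dd\varphi_i\neq0$ and $l_i(G)\geq c>0$.

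Indeed, at a given point, $k$ is the sum of $\frac12n(n-1)$ squares which form a basis of the quadratic forms. This gives \eqref{dec} locally. Every open cover of $S$ has a finite refinement consisting of $n$ families of disjoint open sets, and a partition of unity by squares finishes the argument.

\subsection{Proof of Theorems A and B}
\begin{theorem}\label{thm-h}
Let $(y^0,p^0)$ be a smooth Legendre pair with metric $h^0>h_*$, and let $0<\alpha<1/(1+2J)$. Then $(y^0,p^0)$ is a uniform limit of $C^{1,\alpha}$ Legendre pairs with metric $h_*$.
\end{theorem}
\begin{proof}
Take $k_\delta=(1+\delta)h_*$. Choose a large $K\geq4$, and then $\gamma<1/K$, such that
$$\beta=\frac{2+KJ+K/2}{K-3},\qquad\vartheta=\gamma(K-3)$$
satisfy $2\alpha\beta(1+\vartheta)<1$.

We first produce an adapted pair. Apply \eqref{dec} with $k=h^0-h_*$ to $h^0-k_{\delta_0}$, and cut each term into equal parts. This writes $h^0-k_{\delta_0}$ as a sum of $J'$ squares $a^2\dd\varphi^2$, with $|a\,\dd\varphi|_h\leq c_*$ whenever $h\geq\frac12h_*$. The number $J'$ and the bounds on the amplitudes do not depend on $\delta_0$.

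Remove these squares one after another by Lemma \ref{lem-step}, with $\delta=1$ and the frequencies $\delta_0^{-2},\delta_0^{-4},\dots,\delta_0^{-2J'}$. The resulting pair is bounded in $C^1$ independently of $\delta_0$. Its $C^0$ distance from $(y^0,p^0)$ is $O(\delta_0^2)$, and its metric is $k_{\delta_0}+O_\lambda(\delta_0^2)$ with $\lambda=\delta_0^{-2J'}$. Put $B=\max\{2J'+1,\beta\}$. For small $\delta_0$ this pair is $(\delta_0,\delta_0^{-B})$-adapted.

Now let a $(\delta,\mu)$-adapted pair be given, and put $\delta'=\delta\Lambda^{3-K}$. After Lemma \ref{lem-smooth}, we have $(\bar h-k_{\delta'})/\delta=h_*+O_{\bar\mu}(1/\Lambda)$. So \eqref{dec} writes $\bar h-k_{\delta'}$ as a sum of $J$ squares with amplitudes $O_{\bar\mu}(\delta^{1/2})$. Remove them by Lemma \ref{lem-step} with the frequencies $\bar\mu\Lambda^{Ki}$, $1\leq i\leq J$. With $\nu=\bar\mu\Lambda^{KJ}$, the new pair satisfies
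$$h'=k_{\delta'}+O_\nu(\delta\Lambda^{-K}),\qquad D^2y',\ D^2p'=O_\nu(\delta^{1/2}\nu),$$
and it has moved by $O(\delta^{1/2})$ in $C^1$.

Put $\mu'=\mu\Lambda^{2+KJ+K/2}$. Then $(\delta')^{1+\gamma}\geq\delta\Lambda^{1-K}$ and $(\delta')^{1/2}\mu'\geq\Lambda\delta^{1/2}\nu$. The spare factor $\Lambda$ absorbs the constants, so the new pair is $(\delta',\mu')$-adapted. Lemma \ref{lem-it} gives a limit with metric $h_*$, at $C^0$ distance $O(\delta_0^{1/2})$ from $(y^0,p^0)$.
\end{proof}

Theorem A follows from Lemma \ref{lem-large}, Theorem \ref{thm-h} and Lemma \ref{lem-pair}. The norms so obtained converge uniformly on $S$ to the non-Euclidean norm of Lemma \ref{lem-large}. So they are eventually non-Euclidean, and the case $h_*=g^{\rm st}$ gives Theorem B.

\section{Flat Hessian metric in dimension three when $\alpha<2/3$}

\subsection{A rotationally symmetric initial pair}
In this section $n=3$ and $h_*=g^{\rm st}$. We use the Mercator coordinates $(x_1,x_2)\in\R\times\R/2\pi\mathbb{Z}$, in which a point of $S\subset\R\times\mathbb{C}$ is $(-\tanh x_1,we^{ix_2})$ and
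$$h_*=w^2(\dd x_1^2+\dd x_2^2),\qquad w=1/\cosh x_1.$$
All objects below are invariant under the reflection $x_2\mapsto-x_2$. Fix $b\in(0,1)$ so small that the two caps $\{|x_1|\geq b\}$ have radius at least $R$. For a small $\delta_0$, put
$$\rho(x_1)=\delta_0\exp\Big(-\frac1{b^2-x_1^2}\Big)\ \text{ for }|x_1|<b,\qquad\rho=0\ \text{ otherwise}.$$

\begin{lemma}\label{lem-init}
There is a smooth Legendre pair $(y^0,p^0)$ with metric $(1+\rho)h_*$, bounded in every $C^j$ independently of $\delta_0$. The Hessian of its norm takes two different constant values on the two caps.
\end{lemma}
\begin{proof}
Define $\sigma(x_1)$ by $e^{2\sigma}=(1+\rho)w^2$, and write $\omega=b^2-x_1^2$. For $|x_1|<b$,
$$\sigma'^2+e^{2\sigma}-1=\frac\rho{\omega^2}\Big(w^2\omega^2+\frac{2x_1\tanh x_1}{1+\rho}+\frac{x_1^2\rho}{\omega^2(1+\rho)^2}\Big),$$
and the left side vanishes elsewhere. The bracket is smooth and positive on $[-b,b]$. So the left side is $m^2$ for a smooth even function $m$ which is positive exactly on $(-b,b)$. Since $\sigma'/x_1\leq-\tanh(x_1)/x_1$, the quotient $m'/\sigma'$ is smooth. Put $t_0=\int_0^{x_1}m'/\sigma'$, $t_1=\int_0^{x_1}m$, and
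\begin{align*}
y^0&=\big((\sigma'-m)e^{t_0},\ e^{\sigma+t_1+ix_2}\big),\\
p^0&=\big((\sigma'+m)e^{-t_0},\ e^{\sigma-t_1+ix_2}\big).
\end{align*}
Because $mm'=\sigma'(\sigma''+e^{2\sigma})$, the first components have the derivatives $-e^{2\sigma\pm t_0}$. With this, \eqref{leg} and $\dd p^0\cdot\dd y^0=e^{2\sigma}(\dd x_1^2+\dd x_2^2)$ follow at once. On each cap $y^0$ is the restriction of a positive diagonal linear map. These maps differ, since $\int m>0$.
\end{proof}

\subsection{A model problem on the cylinder}
In this subsection derivatives and norms refer to the flat cylinder. The Lie derivative of $h_*$ along a vector field $W=(W_1,W_2)$ is $w^2\cL W$, where
$$\cL W=(\partial_iW_j+\partial_jW_i)_{ij}-2\tanh(x_1)W_1I.$$
We first show how to remove an off-diagonal entry. By the reflection symmetry, such an entry is odd in $x_2$.

\begin{lemma}\label{lem-diag}
For $0<\ell<1$ there is a linear, translation-invariant operator $f\mapsto V$, defined on functions with zero mean in $x_2$, such that $\partial_2V_1+\partial_1V_2=f$ and
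$$\|V\|_1\leq c\,\ell^{-1}(\log\nu)\big(\|f\|_0+\nu^{-1}\|\partial_2f\|_0\big)\quad\text{for all }\nu\geq2.$$
The values of $V$ on a circle $x_1=\mathrm{const}$ depend only on $f$ in the $\ell$-neighborhood of that circle. If $f$ is $2\pi/\mu$-periodic in $x_2$ there, for an integer $\mu$, then $|V|\leq c\|f\|_0/\mu$ on the circle.
\end{lemma}
\begin{proof}
Let $f=\sum_{i\geq0}f_i$ be the Littlewood--Paley decomposition in $x_2$. Let $\eta_i(x_1)$ be a standard mollifier at the scale $2^{-i}\ell$. Let $\Theta_i$ be the compactly supported function whose derivative is the Dirac mass minus $\eta_i$. With convolutions in $x_1$, put
$$V_1=\sum_i\eta_i*\partial_2^{-1}f_i,\qquad V_2=\sum_i\Theta_i*f_i.$$
Then $\partial_2V_1+\partial_1V_2=f$. The $i$-th terms are bounded by $c2^{-i}\|f_i\|_0$, and their first derivatives by $c\ell^{-1}\|f_i\|_0$. It remains to sum, using $\|f_i\|_0\leq c\min\{\|f\|_0,2^{-i}\|\partial_2f\|_0\}$. In the periodic case only the terms with $2^{i+1}\geq\mu$ are present.
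\end{proof}

Given $\alpha<\frac23$, choose $\theta\in(\frac12,\frac23)$ close to $\frac23$, then a large integer $K$, and then $\gamma$, such that
$$\beta=\frac{K+3}{2\theta(K-1)-3},\qquad\vartheta=\gamma\big(2\theta(K-1)-3\big)$$
satisfy
\begin{equation}\label{par}
\tfrac34\leq\beta\leq\tfrac45,\qquad2\alpha\beta(1+\vartheta)<1,\qquad\gamma(K+3)\leq\tfrac1{100}.
\end{equation}
As before $\Lambda=\delta^{-\gamma}$, and we put $\ell=|\log\delta|^{-3}$. The next lemma is the core of the construction.

\begin{lemma}\label{lem-model}
Let $\delta$ be small and $\delta^{-1/2}\leq\mu\leq\delta^{-1}$. Let $d=O_\mu(\delta)$ be a function of $x_1$ with $d\geq\delta/2$. Let $\cE=O_\mu(\delta/\Lambda)$ and $T=O_\mu(\delta^{1/2}\mu)$ be symmetric tensors of orders two and three, supported in a strip $|x_1|\leq b'$, which may be empty. Put $\nu=\mu\Lambda^{K+1}$. Then there are a function $\varphi$ and a vector field $W$ such that
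\begin{equation}\label{model}
dI+\cE+2T(\partial\varphi,\cdot,\cdot)-(\partial^2\varphi)^2+\cL W=O_\nu\big(\delta\Lambda^{-2\theta(K-1)}\big),
\end{equation}
where $(\partial^2\varphi)^2$ is a matrix square, and
\begin{gather*}
\partial^j\varphi=O_\nu(\delta^{1/2}\mu^{j-2})\quad(j=0,1,2),\\
\partial^3\varphi=O_\nu\big(\delta^{1/2}\Lambda^{-\theta(K-2)}\nu\big),\qquad W,\ \partial W=O_\nu(\delta).
\end{gather*}
Outside the $(K+1)\ell$-neighborhood of the strip, $W=O_\nu(\delta/\mu)$.
\end{lemma}
\begin{proof}
Rounding up changes only constants, so we treat $\mu$ and $\Lambda$ as integers. Put $\epsilon=(2-3\theta)/2<\frac14$ and
$$\lambda_j=\mu\Lambda^{j+1},\qquad\Delta_j=\delta\Lambda^{-2\theta\max\{j-2,0\}},\qquad A_j=\Delta_j^{1/2}\lambda_j.$$
The sequence $A_j$ increases. We add $K$ waves, in alternating directions. The \emph{active} variable of step $j$ is $x_1$ for odd $j$ and $x_2$ for even $j$.

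Write $u=\cO_j(A)$ if all derivatives of $u$ are bounded by a constant times $A$, with a factor $\lambda_j$ for each derivative in the active variable of step $j$, and a factor $\lambda_{j-1}$ for each derivative in the other variable. Then $O_\mu(A)\subset\cO_0(A)\subset\cO_1(A)\subset\cdots$. The operator of Lemma \ref{lem-diag} commutes with derivatives. So for $f=\cO_j(A)$ it gives $V,\partial V=\cO_j(A|\log\delta|^4)$.

Let $G_j$ be the left side of \eqref{model} after step $j$, and let $T_j=T+\partial^3\varphi$ at that moment. Put $d_1=d_2=d$ and $d_j=\Delta_j$ for $j\geq3$. We keep the following properties.
\begin{enumerate}
\item $G_j$ is diagonal. For $i=j+1,j+2$, its entry in the active direction of step $i$ is $d_i+\cO_j(\Delta_i\Lambda^{-\epsilon})$.
\item $T_j=\cO_j(A_j)$, and its mixed components $112$ and $122$ are $\cO_j(A_j/\Lambda)$.
\end{enumerate}
For $j=0$, take $\varphi=0$ and remove $\cE_{12}$ by Lemma \ref{lem-diag}.

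Consider step $j\geq1$. Call the active variable $s$ and the other one $t$, and put $\lambda=\lambda_j$. On a function of class $\cO_{j-1}$, the operator $\lambda^{-1}\partial_t$ gains a factor $\Lambda^{-1}$, while $\lambda^{-1}\partial_s$ gains $\Lambda^{-2}$. The function $e=(G_{j-1})_{ss}-\Delta_{j+2}$ is $\cO_{j-1}(\Delta_j)$ and at least $\Delta_j/4$. Define
$$a=\big(e-\lambda^{-2}(\partial_t\sqrt e)^2\big)^{1/2}=\cO_{j-1}(\Delta_j^{1/2}),\qquad\psi=\sqrt2\,\lambda^{-2}a\cos\lambda s.$$
Add $\partial^2\varphi\,\partial\psi$ to $W$, and then add $\psi$ to $\varphi$. By the product rule, $G_{j-1}$ changes by
\begin{equation}\label{change}
2T_{j-1}(\partial\psi,\cdot,\cdot)-(\partial^2\psi)^2
\end{equation}
and by the zero-order term of $\cL$. For this vector field and the next two, that term is $\cO_j(\delta/\lambda)\subset\cO_j(\Delta_j\Lambda^{-4})$, and we absorb it into the errors below. We have
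\begin{align*}
\psi_{ss}/\sqrt2&=(-a+\lambda^{-2}a_{ss})\cos\lambda s-2\lambda^{-1}a_s\sin\lambda s,\\
\psi_{st}/\sqrt2&=\lambda^{-2}a_{st}\cos\lambda s-\lambda^{-1}a_t\sin\lambda s,\\
\psi_{tt}/\sqrt2&=\lambda^{-2}a_{tt}\cos\lambda s.
\end{align*}

Call a sum of terms $ue^{ik\lambda s}$, with $k=\pm1,\pm2$ and $u=\cO_{j-1}(A)$, an \emph{oscillation of size $A$}. The functions $\psi_s$ and $\psi_t$ are oscillations of sizes $\Delta_j^{1/2}/\lambda$ and $\Delta_j^{1/2}/(\lambda\Lambda)$. Also $A_{j-1}\Delta_j^{1/2}/\lambda\leq\Delta_j\Lambda^{\theta-1}$, and the choice of $a$ gives $a^2+\lambda^{-2}a_t^2=e+\cO_{j-1}(\Delta_j\Lambda^{-4})$. Using (2), the entries of \eqref{change} are therefore
\begin{align*}
ss:&\quad-e+\cO_j(\Delta_j\Lambda^{-4})+\text{an oscillation of size }\Delta_j,\\
st:&\quad\cO_j(\Delta_j\Lambda^{-3})+\text{an oscillation of size }\Delta_j\Lambda^{-1},\\
tt:&\quad\cO_j(\Delta_j\Lambda^{\theta-2}).
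\end{align*}
The last line is where orthogonality matters: the large component $ttt$ of $T_{j-1}$ meets only the small derivative $\psi_t$.

Each term of an oscillation of size $A$ satisfies
$$ue^{ik\lambda s}=\partial_s\Big[\Big(\frac u{ik\lambda}-\frac{u_s}{(ik\lambda)^2}\Big)e^{ik\lambda s}\Big]+\cO_j(A\Lambda^{-4}).$$
So we cancel the oscillation in the $ss$ entry by adding to $W_s$ an oscillation of size $\Delta_j/\lambda$. This adds an oscillation of size $\Delta_j\Lambda^{-1}$ to the $st$ entry. We then cancel the whole oscillation in the $st$ entry by adding to $W_t$ an oscillation of size $\Delta_j/(\lambda\Lambda)$. This adds $\cO_j(\Delta_j\Lambda^{-2})$ to the $tt$ entry. These formulas respect the reflection symmetry. Finally we remove the remaining $st$ entry by Lemma \ref{lem-diag}, which adds $\cO_j(\Delta_j\Lambda^{-3}|\log\delta|^4)$ to the diagonal.

Since $\theta<\frac23$, we have for small $\delta$
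$$\Delta_j\Lambda^{\theta-2}\leq\Delta_{j+1}\Lambda^{-\epsilon},\qquad\Delta_j\Lambda^{-3}|\log\delta|^4\leq\Delta_{j+2}\Lambda^{-\epsilon}.$$
This proves (1). Property (2) follows from $\psi=\cO_j(\Delta_j^{1/2}\lambda^{-2})$ and $A_{j-1}\leq A_j$.

For $j=K$, (1) gives \eqref{model}, and summing the increments gives the bounds on $\varphi$ and $W$. Outside the $(j+1)\ell$-neighborhood of the strip, everything built up to step $j$ is $2\pi/\mu$-periodic in $x_2$. So the last claim follows from the last statement of Lemma \ref{lem-diag}.
\end{proof}

\subsection{Proof of Theorem C}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$. Put
$$\chi_\delta=\chi(\rho/\delta),\qquad\rho_\delta=\chi_\delta^2\,\delta+(1-\chi_\delta^2)\rho,\qquad k_\delta=(1+\rho_\delta)h_*.$$
Since $|\rho^{(j)}|\leq c_j\rho|\log\rho|^{2j}$, we have $\rho_\delta=O_L(\delta)$ with $L=|\log\delta|^2$. We use Section \ref{sec-it} with $B=1$, $\mu=\delta^{-\beta}$, and the reference pair of Lemma \ref{lem-init}. That pair has metric $k_{\delta_0}$, so it is $(\delta_0,\delta_0^{-\beta})$-adapted for small $\delta_0$.

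Suppose that a $(\delta,\mu)$-adapted pair equals $(y^0,p^0)$ outside $\{\rho\geq2\delta\}$. We construct a pair with the same properties for
$$\delta'=\delta\Lambda^{3-2\theta(K-1)}=\delta^{1+\vartheta},\qquad\mu'=\mu\Lambda^{K+3}=(\delta')^{-\beta}.$$
Apply Lemma \ref{lem-smooth}, and write the metric and the cubic form of the smoothed pair as
$$\bar h=k_\delta+w^2\cE,\qquad\bar C=C^0+w^2T,$$
where $C^0$ is the cubic form of $(y^0,p^0)$. Then $\cE$ and $T$ are supported in the strip $\{\rho\geq\frac32\delta\}$. The $(K+1)\ell$-neighborhood of this strip lies in $\{\rho>\delta\}$. With $\hat\chi=\chi(3\rho/\delta)$, put
$$d=\hat\chi(\rho_\delta-\delta')+(1-\hat\chi)\delta,\qquad\xi=\chi_{\delta'}\sqrt{(\rho_\delta-\delta')/d}.$$
Then $d\geq\delta/2$, $d=O_L(\delta)$ and $\xi=O_L(1)$. Moreover $\xi^2d=\rho_\delta-\rho_{\delta'}$, and $\xi=1$ on $\{\rho\geq\delta\}$. Hence
\begin{equation}\label{defect}
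\bar h-k_{\delta'}=w^2\xi^2(dI+\cE).
\end{equation}

Take $\varphi$ and $W$ from Lemma \ref{lem-model}, with $\bar\mu=\Lambda\mu$ in place of $\mu$. By \eqref{par}, $\nu=\mu\Lambda^{K+2}\leq\delta^{-0.81}$. We write $\approx$ for equality up to $O_\nu(\delta^{9/8})$. Apply Lemma \ref{lem-pert} with $\kappa=\bar\mu$ to $\psi=w^2\xi\varphi$. Since $\bar h-h_*=O_{\bar\mu}(\delta)$,
$$X=\xi\,\partial\varphi+O_\nu(\delta^{1/2}L\bar\mu^{-2}),\qquad H=\xi\,\partial^2\varphi+O_\nu(\delta^{1/2}L\bar\mu^{-1}).$$
Also $C^0(X,\cdot,\cdot)=O_\nu(\delta^{5/4})$, because $\beta\geq\frac34$. Therefore
\begin{equation}\label{ht}
\tilde h\approx\bar h+w^2\xi^2\big(2T(\partial\varphi,\cdot,\cdot)-(\partial^2\varphi)^2\big).
\end{equation}

Let $\Phi(x)=x+\xi^2W$ and $(y',p')=(\tilde y,\tilde p)\circ\Phi$. This pair equals $(y^0,p^0)$ outside $\{\rho\geq2\delta'\}$. We have $W=O_\nu(\delta/\bar\mu)$ wherever $\dd\xi\neq0$, so $\Phi^*h_*\approx h_*+w^2\xi^2\cL W$. The tensor $\tilde h-h_*$ is $O_\nu(\delta)$, so pulling it back by $\Phi$ changes it by $O_\nu(\delta^2\nu)\approx0$. Combining this with \eqref{defect}, \eqref{ht} and \eqref{model}, we get
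$$h'=k_{\delta'}+O_\nu(\delta'\Lambda^{-3}).$$
Lemmas \ref{lem-pert} and \ref{lem-model} also give
$$D^2y',\ D^2p'=O_\nu\big(\delta^{1/2}\Lambda^{-\theta(K-2)}\nu\big)=O_\nu\big((\delta')^{1/2}\mu'/\Lambda\big).$$
Since $(\delta')^\gamma\geq\Lambda^{-2}$, the new pair is $(\delta',\mu')$-adapted. It has moved by $O(\delta^{1/2}+\delta^{3/2}\nu)=O(\delta^{1/2})$ in $C^1$.

By Lemmas \ref{lem-it} and \ref{lem-pair}, the iteration produces a $C^{2,\alpha}$ norm with a flat Hessian metric. Its Legendre pair equals $(y^0,p^0)$ on both caps. So its Hessian takes two different constant values there, and it is not Euclidean. \qed

\section{Rigidity when $\alpha>2/3$}

Let $F$ be as in Theorem D. We may assume $\alpha<1$. An isometry between $C^\alpha$ Riemannian metrics is of class $C^{1,\alpha}$ \cite{Ta}. So $F$ has a $C^{1,\alpha}$ Legendre pair with metric $g^{\rm st}$. Extend $y$ and $p$ 1-homogeneously to $z\in\R^n\backslash\{0\}$. Their Jacobian matrices $Y$ and $P$ are $C^\alpha$ and 0-homogeneous, and
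$$P^TY=I,\qquad g_{y(z)}=(YY^T)^{-1}.$$
Choose $s_0\in S$ where $|\det Y|$ is largest, and put $\tau=\log(\det Y/\det Y(s_0))\leq0$.

\subsection{Deformation with a complex parameter}
We use Young integration along polygonal paths; see \cite{FV}. For H\"older exponents above $\frac12$, it obeys the ordinary rules of calculus and is continuous under mollification. Let $Q$ be a $C^\alpha$ matrix path on $[0,r]$ with $Q(0)=0$, and let $\zeta\in\mathbb{C}$. Then $\dd Z=\zeta Z\,\dd Q$, $Z(0)=I$, has a unique solution, which is entire in $\zeta$. If $\eta=|\zeta|[Q]_\alpha r^\alpha\leq1$, then
\begin{equation}\label{young}
Z(r)=I+O(\eta),\qquad Z(r)=I+\zeta Q(r)+\zeta^2\int_0^rQ\,\dd Q+O(\eta^3).
\end{equation}

\begin{lemma}\label{lem-family}
The equation $\dd Y_\zeta=\zeta Y_\zeta Y^{-1}\dd Y$, $Y_\zeta(s_0)=I$, has a continuous 0-homogeneous solution on $\R^n\backslash\{0\}$. It is entire in $\zeta$, and
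$$\|Y_\zeta\|\leq ce^{c|\zeta|^{1/\alpha}},\qquad Y_\zeta^{-1}=Y_{-\zeta}^T,\qquad\det Y_\zeta=e^{\zeta\tau}.$$
The map $y_\zeta(z)=Y_\zeta(z)z$ is $C^1$, with Jacobian matrix $Y_\zeta$.
\end{lemma}
\begin{proof}
Along a path put $Q=\int P^T\dd Y$. We first show that $Q$ is symmetric. Mollify $y$ and $p$ at the scale $\varepsilon$, and let $G=P_\varepsilon^TY_\varepsilon$. The $ij$ entry minus the $ji$ entry of the form $P_\varepsilon^T\dd Y_\varepsilon$ is $\sum_k(\partial_jG_{ik}-\partial_iG_{jk})\dd z_k$. Since $P^TY$ is constant, the quadratic commutator estimate for mollifiers \cite{CDS} gives $\partial G=O(\varepsilon^{2\alpha-1})$ locally. This tends to zero.

Consider the boundary of a triangle of small diameter $r$, in a fixed compact set. The transport around it for $\zeta=1$ is $I$, because $\dd Y=Y\dd Q$. Let $Q_1$ be the final value of $Q$. The symmetric part of $\int Q\,\dd Q$ is $\frac12Q_1^2$. So the symmetric part of \eqref{young} gives $Q_1=O(r^{3\alpha})$, and then \eqref{young} gives $\int Q\,\dd Q=O(r^{3\alpha})$. Thus the transport is $I+O(r^{3\alpha})$ for every fixed $\zeta$.

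Cut a fixed triangle avoiding the origin into $O(r^{-2})$ such triangles. The transport around it is a product of their transports, conjugated by transports along paths of bounded length. So it is $I+O(r^{3\alpha-2})$, and letting $r\to0$ shows that it is $I$. As $\R^n\backslash\{0\}$ is simply connected, $Y_\zeta$ is well defined.

The growth bound follows from \eqref{young} by cutting a path into pieces of length about $|\zeta|^{-1/\alpha}$. The symmetry of $Q$ gives $\dd(Y_\zeta Y_{-\zeta}^T)=0$, and Liouville's formula gives the determinant. Finally $y=Yz$ implies $\int(\dd Y)z=0$ along every path. Hence $\int(\dd Y_\zeta)z=0$, which means $\dd y_\zeta=Y_\zeta\,\dd z$.
\end{proof}

For imaginary $\zeta$, the matrix $Y_\zeta$ is unitary. For real $\zeta$, $(y_\zeta,y_{-\zeta})$ is a Legendre pair with metric $g^{\rm st}$. So by Lemma \ref{lem-pair}, the image $\Omega_\zeta=y_\zeta(\mathbf B)$ of the closed unit ball is convex, and
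\begin{equation}\label{supp}
s\cdot Y_\zeta(s)^{-1}x=y_{-\zeta}(s)\cdot x\leq1\qquad(s\in S,\ x\in\Omega_\zeta).
\end{equation}
For $\zeta\geq1$, \eqref{young} gives $\|Y_\zeta-I\|\leq\frac12$ within distance $c\zeta^{-1/\alpha}$ of $s_0$. Hence
\begin{equation}\label{ball}
\Omega_\zeta\ \text{ contains a ball of radius }c\zeta^{-1/\alpha}.
\end{equation}

\subsection{Contraction property}
\begin{lemma}\label{lem-contr}
If $\operatorname{Re}\zeta\geq0$, then $y_\zeta$ is 1-Lipschitz, so $\|Y_\zeta\|\leq1$.
\end{lemma}
\begin{proof}
For $\zeta\geq1$, the volume of $\Omega_\zeta$ is $\int_{\mathbf B}e^{\zeta\tau}$, which is bounded. By convexity and \eqref{ball}, its diameter is at most $c\zeta^{(n-1)/\alpha}$. So for fixed $z$ and $z'$, the entire function $y_\zeta(z)-y_\zeta(z')$ grows polynomially on the positive real axis. On the imaginary axis it is bounded by $|z-z'|$. Its order is at most $1/\alpha<2$.

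The Phragm\'en--Lindel\"of principle in the two quadrants shows that it grows polynomially in the right half-plane. The same principle in the half-plane then bounds it by $|z-z'|$.
\end{proof}

Let $\mathcal M=\{s\in S:\tau(s)=0\}$, and let $\mathcal C$ be the convex cone generated by $\mathcal M$. For $s\in\mathcal M$ and $\operatorname{Re}\zeta\geq0$, the matrix $Y_\zeta(s)$ is a contraction with determinant one, so it is unitary. A holomorphic family of unitary matrices is constant, so $Y_\zeta(s)=I$. For $\zeta\geq0$, letting $t\to\infty$ in $|y_\zeta(z)-ts|\leq|z-ts|$ now gives
\begin{equation}\label{mono}
y_\zeta(z)\cdot v\geq z\cdot v\qquad(z\in\R^n,\ v\in\mathcal C).
\end{equation}
By Lemma \ref{lem-contr}, $y_\zeta$ converges locally uniformly to a map $y_\infty$ along some sequence $\zeta\to+\infty$.

\begin{lemma}\label{lem-cone}
The image of $y_\infty$ lies in $\mathcal C$. If $F$ is not Euclidean, then $\mathcal C$ contains no line through the origin.
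\end{lemma}
\begin{proof}
Let $\mathcal K\subset\mathcal C$ be the convex hull of $\mathcal M\cup\{0\}$, and fix $\varepsilon\in(0,1)$. Every $z\in\mathbf B$ whose direction is within $\varepsilon$ of $\mathcal M$ is mapped by $y_\zeta$ to within $\varepsilon$ of $\mathcal K$. On the rest of $\mathbf B$ we have $\tau\leq-c<0$. So the part of $\Omega_\zeta$ at distance more than $\varepsilon$ from $\mathcal K$ has exponentially small volume. If some $x\in\Omega_\zeta$ had distance more than $2\varepsilon$ from $\mathcal K$, this part would contain $x+\frac\varepsilon2(\Omega_\zeta-x)$. For large $\zeta$ this contradicts \eqref{ball}. Hence $y_\infty(\mathbf B)\subset\mathcal K$.

Suppose $\pm v\in\mathcal C$ with $v\neq0$. Then \eqref{mono} gives $Y_1^Tv=v$, and so $Y_1v=v$ because $Y_1$ is a contraction. Thus $y_1(z+tv)=y_1(z)+tv$ for $z\notin\R v$. Differentiating, we get $Y_1(z)=Y_1(z+tv)$, which tends to $Y_1(v)$ as $t\to\infty$. So $Y=Y(s_0)Y_1$ is constant, and $F$ is Euclidean.
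\end{proof}

\subsection{Proof of Theorem D}
Since $Y=Y(s_0)Y_1$ and $\|Y_1\|\leq1$, we have $YY^T\leq Y(s_0)Y(s_0)^T$. That is, $g_x\geq g_{y(s_0)}$ for all $x$. The same argument for the Legendre pair $(p,y)$ shows that $PP^T=g$ has a greatest value. This proves (1).

For (2), we may assume $\frac\pi4<R<\frac\pi2$. Suppose that $F$ is not Euclidean, and let $\Sigma\subset S$ be one of the two caps. On the cone over $\Sigma$ the matrix $YY^T$ is constant, so $\int Y^{-1}\dd Y$ is skew-symmetric as well as symmetric. Hence $Y_\zeta$ equals a constant matrix $M_\zeta$ there, and $y_\infty$ equals a linear map $M_\infty$. In particular, each cap is either contained in $\mathcal M$ or disjoint from it. By Lemma \ref{lem-cone} they are not both contained in $\mathcal M$. So we may assume $\tau<0$ on $\Sigma$.

Then $\|M_\zeta^{-1}\|$ grows exponentially as $\zeta\to+\infty$. By \eqref{ball} there are $x_\zeta\in\Omega_\zeta\subset\mathbf B$ with $|M_\zeta^{-1}x_\zeta|\to\infty$. Along a subsequence, $-M_\zeta^{-1}x_\zeta/|M_\zeta^{-1}x_\zeta|$ converges to a unit vector $v$ with $M_\infty v=0$. By \eqref{supp}, $s\cdot v\geq0$ for all $s\in\Sigma$. So $v$ lies within $\frac\pi2-R<R$ of the center of $\Sigma$, and it is an interior point of $\Sigma$.

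It follows that $M_\infty$ maps a neighborhood of $v$ into $\mathcal C$. The image of this neighborhood is a neighborhood of $0$ in the range of $M_\infty$. By Lemma \ref{lem-cone}, $M_\infty=0$. Now \eqref{mono} shows that $\mathcal M$ has spherical distance at least $\frac\pi2$ from $\Sigma$. So $\mathcal M$ meets the opposite cap $-\Sigma$, and therefore contains it. But the distance between $\Sigma$ and $-\Sigma$ is $\pi-2R<\frac\pi2$. This contradiction proves (2). \qed

\begin{thebibliography}{99}
\bibitem{AA} S. Amari and J. Armstrong, \emph{Curvature of Hessian manifolds}, Differential Geom. Appl. 33 (2014), suppl., 1--12.
\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Springer, 2000.
\bibitem{Br} F. Brickell, \emph{A theorem on homogeneous functions}, J. London Math. Soc. 42 (1967), 325--329.
\bibitem{CHI} W. Cao, J. Hirsch and D. Inauen, \emph{A Nash--Kuiper theorem for isometric immersions beyond Borisov's exponent}, preprint, 2025.
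\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, in: Nonlinear Partial Differential Equations, Abel Symp. 7, Springer, 2012, 83--116.
\bibitem{DI} C. De Lellis and D. Inauen, \emph{$C^{1,\alpha}$ isometric embeddings of polar caps}, Adv. Math. 363 (2020), 106996.
\bibitem{DIS} C. De Lellis, D. Inauen and L. Sz\'ekelyhidi Jr., \emph{A Nash--Kuiper theorem for $C^{1,1/5-\delta}$ immersions of surfaces in 3 dimensions}, Rev. Mat. Iberoam. 34 (2018), 1119--1152.
\bibitem{Fe} E. V. Ferapontov, \emph{Hypersurfaces with flat centroaffine metric and equations of associativity}, arXiv:math/0205248.
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge Univ. Press, 2010.
\bibitem{Ka} A. K\"all\'en, \emph{Isometric embedding of a smooth compact manifold with a metric of low regularity}, Ark. Mat. 16 (1978), 29--50.
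\bibitem{Ku} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. 17 (1955), 545--556, 683--689.
\bibitem{La} D. Laugwitz, \emph{Differentialgeometrie in Vektorr\"aumen}, Vieweg, 1965.
\bibitem{LL1} M. Li and K. Liu, \emph{Fibrewise real-analytic Landsberg metrics in dimension at least four are Berwald}, arXiv:2611.05067.
\bibitem{LL2} M. Li and K. Liu, \emph{Flat Hessian metrics of Minkowski norms at finite regularity}, arXiv:2612.14765.
\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.
\bibitem{Flat} \emph{Rigidity of Minkowski norms with flat Hessian metrics}, arXiv:2612.09426.
\bibitem{Sc} R. Schneider, \emph{\"Uber die Finslerr\"aume mit $S_{ijkl}=0$}, Arch. Math. 19 (1968), 656--658.
\bibitem{Ta} M. Taylor, \emph{Existence and regularity of isometries}, Trans. Amer. Math. Soc. 358 (2006), 2415--2423.
\bibitem{WY} S. Wenger and R. Young, \emph{Constructing H\"older maps to Carnot groups}, preprint, 2018.
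\bibitem{Xu} M. Xu, \emph{Minkowski norm and Hessian isometry induced by an isoparametric foliation on the unit sphere}, arXiv:2009.13779.
\bibitem{XM} M. Xu and V. S. Matveev, \emph{Proof of Laugwitz Conjecture and Landsberg Unicorn Conjecture for Minkowski norms with $SO(k)\times SO(n-k)$-symmetry}, arXiv:2007.15888.
\bibitem{Zu} R. Z\"ust, \emph{Some results on maps that factor through a tree}, Anal. Geom. Metr. Spaces 3 (2015), 73--92.
\end{thebibliography}
\end{document}
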